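\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{res}{Remarks}[section]
\def\eps{\varepsilon}
\def\cL{\mathcal{L}}

\title[A short proof of single-point blow-up]{A short proof of single-point
blow-up in reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44, 35B50, 35K40, 35K57}
\keywords{Reaction-diffusion systems, single-point blow-up, nondegeneracy, barriers.}

\begin{document}

\begin{abstract}
We consider radially nonincreasing solutions, in a ball, of the system
$$u_t-\delta\Delta u=v^p,\qquad v_t-\Delta v=u^q,$$
and of a class of cooperative systems with comparable growth. Mahmoudi,
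Souplet and Tayachi showed that such solutions can blow up only at the
origin, for all $p,q>1$ and $\delta>0$, with no hypothesis on the blow-up
rate. We give a short proof of their theorem in its full generality. It has
three ingredients:

(i) one differential inequality for a product of averages of $u$ and $v$;

(ii) one explicit barrier, singular along a moving sphere;

(iii) a pair of auxiliary functions which are linear in the solution.

No similarity variables, semigroup estimates or limiting systems are needed.
The proof also allows one of the exponents $p,q$ to equal $1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the results}
Let $\Omega=B(0,R)\subset\mathbb{R}^n$, with $n\ge1$ and $0<R<\infty$, and let
$\delta>0$. This paper concerns the blow-up set for the problem
\begin{equation}\label{sys}
\begin{cases}
u_t-\delta\Delta u=F(u,v), & x\in\Omega,\ t>0,\\
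v_t-\Delta v=G(u,v), & x\in\Omega,\ t>0,\\
u=v=0, & x\in\partial\Omega,\ t>0,\\
u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0, & x\in\Omega,
\end{cases}
\end{equation}
whose model case is $F=v^p$, $G=u^q$. Throughout, $p,q\ge1$ and $pq>1$, and we set
$$\alpha=\frac{p+1}{pq-1},\qquad \beta=\frac{q+1}{pq-1},\qquad
r=\frac{p(q+1)}{p+1},\qquad s=\frac{q(p+1)}{q+1}.$$
The initial data satisfy
\begin{equation}\label{data}
0\le u_0,v_0\in L^\infty(\Omega),\qquad
u_0,v_0\ \text{ radial and radially nonincreasing.}
\end{equation}
The nonlinearities satisfy, for some $c_1,c_2>0$ and all $u,v\ge0$,
\begin{gather}
F,G\in C^1(\mathbb{R}^2),\qquad F_v(u,v)\ge0,\qquad G_u(u,v)\ge0,\label{coop}\\
c_1v^p\le F(u,v)\le c_2(v^p+u^r+1),\qquad
c_1u^q\le G(u,v)\le c_2(u^q+v^s+1).\label{growth}
\end{gather}

We work in the same standard framework as \cite{MST}. Problem \eqref{sys}
has a unique maximal solution, with existence time $T\in(0,\infty]$. It is
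classical for $t>0$, and bounded on $(0,T')\times\Omega$ for each $T'<T$. It is
radial and, with $\rho=|x|$,
\begin{equation}\label{mono}
u,v\ge0,\qquad u_\rho,v_\rho\le0\qquad\text{for }0<t<T,\ 0<\rho<R.
\end{equation}
When $T<\infty$, we call $\rho_0\in(0,R)$ a \emph{blow-up radius} if
$\sup_{0<t<T}(u+v)(t,\rho_0)=\infty$.

For a single equation, single-point blow-up goes back to Weissler \cite{W},
Mueller and Weissler \cite{MW}, and Friedman and McLeod \cite{FM}. The model
system was first treated by Friedman and Giga \cite{FG}, for $n=1$, $p=q$ and
$\delta=1$. Souplet \cite{S} reached all $p,q>1$ and all dimensions, for
$\delta=1$ and under the type~I assumption that
$(T-t)^\alpha\|u(t)\|_\infty$ and $(T-t)^\beta\|v(t)\|_\infty$ stay bounded.
Mahmoudi, Souplet and Tayachi \cite{MST} removed both restrictions and
admitted general nonlinearities. Their method was adapted to exponential
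nonlinearities in \cite{ST}. The proofs in \cite{S,MST,ST} all depend on a
lengthy analysis in similarity variables. Our purpose is to prove the
single-point blow-up theorems of \cite{MST} without it.

\begin{thm}\label{thm1}
Let $p,q\ge1$, $pq>1$, $\delta>0$, and $F=v^p$, $G=u^q$ for $u,v\ge0$. Assume
\eqref{data} and $T<\infty$. Then
\begin{equation}\label{concl}
\sup_{0<t<T}\bigl(u(t,\rho)+v(t,\rho)\bigr)<\infty
\qquad\text{for every }\rho\in(0,R).
\end{equation}
\end{thm}

The general result involves the following superlinearity condition:
\begin{equation}\label{super}
\left\{
\begin{aligned}
&\text{for all $C_1,C_2>0$ there are $\mu,A,\kappa_1,\kappa_2>0$, with
$\kappa_1\kappa_2\le1$, such that}\\
&\qquad (1+\mu)F\le uF_u+\kappa_1vF_v,\qquad (1+\mu)G\le vG_v+\kappa_2uG_u\\
&\text{whenever $u,v\ge A$ and $C_1\le u^{q+1}/v^{p+1}\le C_2$.}
\end{aligned}
\right.
\end{equation}

\begin{thm}\label{thm2}
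Let $p,q\ge1$, $pq>1$ and $\delta>0$. Assume \eqref{data}--\eqref{growth},
\eqref{super} and $T<\infty$. Then \eqref{concl} holds.
\end{thm}

\begin{res}
(i) Theorem~\ref{thm1} follows from Theorem~\ref{thm2}: take
$1+\mu=\sqrt{pq}$, $\kappa_1=\sqrt{q/p}$ and $\kappa_2=\sqrt{p/q}$.

(ii) For $p,q>1$, and with $\kappa_1\kappa_2<1$ in \eqref{super}, these are
Theorems~1.1 and~1.2 of \cite{MST}. The slightly weaker hypotheses above cost
nothing in our proof. The lower bounds on final profiles, which form a separate
side result of \cite{MST}, are not discussed here.
\end{res}

\subsection{Outline of the argument}
The overall plan is due to \cite{S,MST}. One supposes that a blow-up radius
exists and derives two-sided type~I bounds for both components on an annulus.
One then contradicts them by the maximum principle, applied to auxiliary
functions of the kind introduced in \cite{FM,FG}. The simplifications lie in
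how these steps are carried out.

(i) \emph{Nondegeneracy.} Let
$$m=\max\bigl(u^{1/\alpha},v^{1/\beta}\bigr).$$
The main difficulty is to show that smallness of $(T-t)m$, at one radius and
one time, excludes blow-up further out. In \cite[Section~4]{MST} this is done
by truncation, reflection, similarity variables and delayed smoothing in
Gaussian spaces. We compare $m$ with
$$g(t)+\bigl(\rho-\gamma(t)\bigr)^{-2},$$
where $g$ solves a Riccati equation. This barrier is infinite on the front
$\rho=\gamma(t)$, so no smallness is needed there. By the upper type~I bound,
contact can occur only at distance at least $c\sqrt{T-t}$ from the front. At
such points the barrier is a strict supersolution as soon as the front moves
with speed $C/\sqrt{T-t}$. This speed is integrable, so the front barely moves.

Nondegeneracy of blow-up originates with Giga and Kohn \cite{GK}. A comparison
proof for scalar equations, assuming smallness in a whole space-time cylinder,
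is given by Guo and Souplet \cite[Proposition~2.1]{GS}. The singular term of
our barrier has the classical Keller--Osserman form.

(ii) \emph{Bounds for each component.} As in \cite[Section~3]{MST}, and in
\cite{MW} for one equation, the upper bound comes from Kaplan's eigenfunction
method \cite{K}. We apply the method on an annulus and use the familiar device
of multiplying the two averages. The resulting inequality also turns a lower
bound for $m$ into a lower bound for $uv$, and hence for each of $u$ and $v$.
This replaces the compactness argument and the limiting system of
\cite[Sections~5 and~6]{MST}.

(iii) \emph{Auxiliary functions.} We keep from \cite{MST} the cut-off in
$\rho$ and the balancing constant $\kappa$. In place of superlinear powers of
$u$ and $v$, we use $u$ and $v$ themselves, with a weight $(T-t)^{-\theta}$.
There are then no exponents to match between the two equations.

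Section~\ref{sec2} deduces Theorem~\ref{thm2} from the two-sided bounds.
Sections~\ref{sec3} and~\ref{sec4} contain the eigenfunction inequality and the
barrier, and Section~\ref{sec5} combines them. Beyond the framework above, the
only results used without proof are interior parabolic regularity and the
strong maximum principle for a linear scalar equation.

\smallskip
\noindent\emph{Notation.} From now on we assume \eqref{data}--\eqref{growth}
and $T<\infty$. Positive constants $c,C$ may depend on the solution and on the
radii chosen, but not on time. We put $\sigma=\alpha+\beta$ and note that
\begin{equation}\label{exp}
p\beta=r\alpha=\alpha+1,\qquad q\alpha=s\beta=\beta+1,\qquad
(q+1)\alpha=(p+1)\beta=\sigma+1.
\end{equation}
We write $\Delta=\partial_\rho^2+\frac{n-1}{\rho}\partial_\rho$. Given
$0<a<b<R$, we denote by $\lambda>0$ and $\varphi\in C^2([a,b])$ the first
Dirichlet eigenvalue and eigenfunction:
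\begin{equation}\label{eig}
-\Delta\varphi=\lambda\varphi,\quad \varphi>0\ \text{ in }(a,b),\qquad
\varphi(a)=\varphi(b)=0,\qquad \int_a^b\varphi\,\rho^{n-1}d\rho=1.
\end{equation}

\section{Proof of Theorem~\ref{thm2} from two-sided type~I bounds}\label{sec2}

The following proposition is proved in Sections~\ref{sec3}--\ref{sec5}.

\begin{pro}\label{two}
Let $\rho_0\in(0,R)$ be a blow-up radius and let $0<a<b<\rho_0$. There exist
$L>1$ and $t_1\in(0,T)$ such that
\begin{equation}\label{twosided}
L^{-1}\le(T-t)^\alpha u\le L,\qquad L^{-1}\le(T-t)^\beta v\le L
\qquad\text{on }[t_1,T)\times[a,b].
\end{equation}
\end{pro}

Set $\cL=\Delta-(n-1)\rho^{-2}$. Since $F,G\in C^1$, interior parabolic
regularity \cite[Chapter~VII]{L} shows that $u_\rho,v_\rho$ belong to
$W^{1,2;k}_{loc}((0,T)\times(0,R))$ for all $k<\infty$ and satisfy, almost
everywhere,
\begin{equation}\label{lin}
(\partial_t-\delta\cL)u_\rho=F_uu_\rho+F_vv_\rho,\qquad
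(\partial_t-\cL)v_\rho=G_uu_\rho+G_vv_\rho.
\end{equation}
With $\varphi$ as in \eqref{eig}, define
$$h=\eps(T-t)^{-\theta}\varphi(\rho),\qquad J=u_\rho+hu,\qquad
\overline J=v_\rho+\kappa hv.$$

\begin{lem}\label{aux}
Assume \eqref{super} and \eqref{twosided}. There exist $\kappa>0$,
$\theta\in(0,1)$ and $t_2\in[t_1,T)$ such that, for every $\eps\in(0,1]$,
\begin{equation}\label{Jineq}
\begin{aligned}
(\partial_t-\delta\cL)J&\le(F_u-2\delta h_\rho)J+F_v\overline J,\\
(\partial_t-\cL)\overline J&\le(G_v-2\kappa h_\rho)\overline J+G_uJ
\end{aligned}
\qquad\text{a.e. in }(t_2,T)\times(a,b).
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} {\it The equations for $J$ and $\overline J$.}
Let $\Lambda=\lambda+(n-1)\rho^{-2}$, so that $\cL h=-\Lambda h$. Then
$$(\partial_t-\delta\cL)(hu)
=hF-2\delta h_\rho u_\rho+hu\Bigl(\frac{\theta}{T-t}+\delta\Lambda\Bigr),$$
and the same identity holds with $(u,F,\delta)$ replaced by $(v,G,1)$. Combine
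these with \eqref{lin}, and substitute $u_\rho=J-hu$ and
$v_\rho=\overline J-\kappa hv$. We find that the left sides of \eqref{Jineq}
equal the right sides plus $hE$ and $\kappa h\overline E$ respectively, where
\begin{align*}
E&=F-uF_u-\kappa vF_v
+u\Bigl(\frac{\theta}{T-t}+\delta\Lambda+2\delta h_\rho\Bigr),\\
\overline E&=G-vG_v-\kappa^{-1}uG_u
+v\Bigl(\frac{\theta}{T-t}+\Lambda+2\kappa h_\rho\Bigr).
\end{align*}

{\bf Step 2.} {\it The sign of $E$ and $\overline E$.}
By \eqref{twosided} and \eqref{exp}, the ratio $u^{q+1}/v^{p+1}$ stays between
two positive constants on $[t_1,T)\times[a,b]$, and $u,v\to\infty$ uniformly
on $[a,b]$ as $t\to T$. So \eqref{super} applies on $[a,b]$ for $t$ near $T$.
Take $\kappa=\kappa_1$. Since $\kappa^{-1}\ge\kappa_2$ and $G_u\ge0$, we obtain
$$F-uF_u-\kappa vF_v\le-\mu F,\qquad G-vG_v-\kappa^{-1}uG_u\le-\mu G.$$
By \eqref{growth}, \eqref{twosided} and \eqref{exp}, we may fix
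$\theta\in(0,1)$ so small that
$$\mu F\ge\mu c_1v^p\ge\frac{2\theta u}{T-t},\qquad
\mu G\ge\mu c_1u^q\ge\frac{2\theta v}{T-t}
\qquad\text{on }[t_1,T)\times[a,b].$$
Hence, for $t$ near $T$ and with $C$ independent of $\eps\in(0,1]$,
$$\max\Bigl(\frac Eu,\frac{\overline E}{v}\Bigr)
\le-\frac{\theta}{T-t}+\frac{C}{(T-t)^\theta}.$$
As $\theta<1$, this is negative on some interval $[t_2,T)$ independent
of~$\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that there is a blow-up radius $\rho_0$. Fix $0<a<b<\rho_0$, and apply
Proposition~\ref{two} and Lemma~\ref{aux}.

By \eqref{lin}, \eqref{coop} and \eqref{mono}, the function $w=-u_\rho\ge0$
satisfies $w_t-\delta\cL w-F_uw\ge0$ in $(0,T)\times(0,R)$, with locally
bounded coefficients. By the strong maximum principle for strong solutions
\cite[Chapter~VII]{L}, $w(t_2,\cdot)$ is either positive or identically zero
on $(0,R)$. The second case is excluded because $u(t_2,b)>0=u(t_2,R)$. Thus
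$u_\rho(t_2,\cdot)<0$ on $[a,b]$, and likewise $v_\rho(t_2,\cdot)<0$. We can
therefore fix $\eps\in(0,1]$ such that $J,\overline J\le0$ at $t=t_2$. Also
$J,\overline J\le0$ at $\rho=a,b$, where $h=0$.

Multiply the two inequalities in \eqref{Jineq} by $J_+\rho^{n-1}$ and
$\overline J_+\rho^{n-1}$ respectively, integrate by parts over $(a,b)$, and
add. Since $F_v,G_u\ge0$, we get, for each $T'<T$,
$$\frac{d}{dt}\int_a^b\bigl(J_+^2+\overline J_+^{\,2}\bigr)\rho^{n-1}d\rho
\le C(T')\int_a^b\bigl(J_+^2+\overline J_+^{\,2}\bigr)\rho^{n-1}d\rho
\qquad\text{a.e. in }(t_2,T').$$
Hence $J\le0$, that is $-(\log u)_\rho\ge h$, on $[t_2,T)\times[a,b]$.
Integrating in $\rho$ and using \eqref{twosided}, we obtain
$$2\log L\ge\log\frac{u(t,a)}{u(t,b)}
\ge\eps(T-t)^{-\theta}\int_a^b\varphi\,d\rho,\qquad t_2\le t<T.$$
This fails as $t\to T$.
\end{proof}

\section{An eigenfunction inequality and the upper bound}\label{sec3}

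\begin{pro}\label{kaplan}
Let $0<a<b<R$. There exists $C>0$ such that
\begin{equation}\label{key}
\tau\,m^{\sigma+1}(T-2\tau,b)
\le C\min\bigl\{\tau^{-\sigma},\,(uv)(T-\tau,a)\bigr\},\qquad 0<\tau<T/2.
\end{equation}
In particular, for each $b\in(0,R)$ there exists $M=M(b)>0$ such that
\begin{equation}\label{upper}
m(t,\rho)\le\frac{M}{T-t},\qquad 0<t<T,\quad b\le\rho\le R.
\end{equation}
\end{pro}

\begin{proof}
With $\lambda,\varphi$ as in \eqref{eig}, put
$$Y(t)=e^{\delta\lambda t}\int_a^bu\varphi\,\rho^{n-1}d\rho,\qquad
Z(t)=e^{\lambda t}\int_a^bv\varphi\,\rho^{n-1}d\rho.$$
By \eqref{mono},
\begin{equation}\label{sandwich}
u(t,b)\le Y(t)\le Cu(t,a),\qquad v(t,b)\le Z(t)\le Cv(t,a).
\end{equation}
Since $\varphi'(b)\le0\le\varphi'(a)$, integration by parts gives
$\int_a^b(\Delta u+\lambda u)\varphi\,\rho^{n-1}d\rho\ge0$, and the same
for~$v$. By \eqref{growth} and Jensen's inequality, it follows that
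$$Y'\ge cZ^p,\qquad Z'\ge cY^q\qquad\text{on }(0,T).$$
Thus $N=\max(Y^{1/\alpha},Z^{1/\beta})$ is nondecreasing. By \eqref{exp}, the
product $P=YZ\le N^\sigma$ satisfies
\begin{equation}\label{product}
P'\ge c\bigl(Z^{p+1}+Y^{q+1}\bigr)\ge cN^{\sigma+1}\ge cP^{1+1/\sigma}.
\end{equation}
If $P(t)>0$, then on $[t,T)$ the function $P^{-1/\sigma}$ is positive and has
derivative at most $-c/\sigma$. So in all cases $P(t)\le C(T-t)^{-\sigma}$.
Together with \eqref{sandwich}, this yields
$$P(T-\tau)\le C\min\bigl\{\tau^{-\sigma},\,(uv)(T-\tau,a)\bigr\}.$$
On the other hand, integrating $P'\ge cN^{\sigma+1}$ over $(T-2\tau,T-\tau)$
gives
$$P(T-\tau)\ge c\tau N^{\sigma+1}(T-2\tau)\ge c\tau\,m^{\sigma+1}(T-2\tau,b).$$
This proves \eqref{key}. Taking $a=b/2$ and $\tau=(T-t)/2$, and using
\eqref{mono}, we get \eqref{upper}.
\end{proof}

\section{Nondegeneracy by a moving barrier}\label{sec4}

\begin{pro}\label{nondeg}
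Let $K=3c_2(\alpha^{-1}+\beta^{-1})+(1+\delta)(6+4\sigma)$. If
$\rho_0\in(0,R)$ is a blow-up radius and $0<b<\rho_0$, then
$$\liminf_{t\to T}\,(T-t)\,m(t,b)\ge\frac1{3K}.$$
\end{pro}

\begin{proof}
{\bf Step 1.} {\it The barrier.}
Let $M$ be as in \eqref{upper}. If the conclusion fails, there is
$t_0\in(0,T)$ such that
\begin{equation}\label{small}
3K(T-t_0)\bigl(1+m(t_0,b)\bigr)<1,\qquad b+2K\sqrt{M(T-t_0)}<\rho_0.
\end{equation}
Define $g$ and $\gamma$ by
$$g'=3Kg^2,\quad g(t_0)=1+m(t_0,b),\qquad\quad
\gamma'=K\sqrt{\frac{M}{T-t}},\quad\gamma(t_0)=b.$$
By \eqref{small}, both functions are finite and increasing on $[t_0,T]$, and
$\gamma(T)<\rho_0$. On the set $Q=\{t_0\le t<T,\ \gamma(t)<\rho\le R\}$, put
$$\xi=\rho-\gamma(t),\qquad W=g(t)+\xi^{-2}\ge1.$$
It suffices to show that $m<W$ in $Q$. Indeed, this gives
$m(t,\rho_0)\le g(T)+(\rho_0-\gamma(T))^{-2}$ for $t_0\le t<T$, so that
$\rho_0$ is not a blow-up radius.

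\smallskip
{\bf Step 2.} {\it Comparison.}
Suppose that $S=\{(t,\rho)\in Q:\ m\ge W\}$ is nonempty. By \eqref{upper},
\begin{equation}\label{away}
\xi^{-2}\le\frac{M}{T-t},\quad\text{that is,}\quad\gamma'\ge K\xi^{-1},
\qquad\text{on }S.
\end{equation}
In particular $S\cap\{t\le T'\}$ is compact for each $T'<T$, so $S$ contains a
point $(t_*,\rho_*)$ with $t_*$ minimal. We have $t_*>t_0$, because
$m(t_0,\rho)\le m(t_0,b)<g(t_0)$ for $\rho\ge b$. We have $\rho_*<R$, because
$m(t,R)=0$. By minimality and continuity, $m\le W$ on
$[t_0,t_*]\times(\gamma(t_*),R]$, with equality at $(t_*,\rho_*)$.

Assume that $u=W^\alpha$ at $(t_*,\rho_*)$. At this point,
$(W^\alpha)_t\le u_t$ and $\Delta u\le\Delta(W^\alpha)$. Moreover
$v\le W^\beta$, so that $F(u,v)\le3c_2W^{\alpha+1}$ by \eqref{growth} and
\eqref{exp}. Since $W_\rho<0$, $W_{\rho\rho}=6\xi^{-4}\le6W^2$ and
$W_\rho^2=4\xi^{-6}\le4W^3$, we also have
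$$\Delta(W^\alpha)\le\alpha W^{\alpha-1}W_{\rho\rho}
+\alpha(\alpha-1)W^{\alpha-2}W_\rho^2\le\alpha(6+4\alpha)W^{\alpha+1}.$$
The equation for $u$ therefore gives
$$\alpha W^{\alpha-1}W_t\le\bigl(3c_2+\delta\alpha(6+4\alpha)\bigr)W^{\alpha+1},$$
and hence $W_t\le KW^2$ at $(t_*,\rho_*)$. If instead $v=W^\beta$ at
$(t_*,\rho_*)$, the same computation with $(v,G,\beta,1)$ in place of
$(u,F,\alpha,\delta)$ leads to the same inequality. But by \eqref{away}, at
this point
$$W_t=3Kg^2+2\gamma'\xi^{-3}>2K\bigl(g^2+\xi^{-4}\bigr)\ge KW^2.$$
This contradiction shows that $S$ is empty.
\end{proof}

\section{Proof of Proposition~\ref{two}}\label{sec5}

The upper bounds in \eqref{twosided} follow from \eqref{upper}, applied with
$a$ in place of $b$. For the lower bounds, fix $b'\in(b,\rho_0)$. We apply
\eqref{key} on the interval $[b,b']$, and Proposition~\ref{nondeg} at the
radius~$b'$. For small $\tau>0$ and $a\le\rho\le b$, this gives
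$$(uv)(T-\tau,\rho)\ge(uv)(T-\tau,b)\ge c\tau\,m^{\sigma+1}(T-2\tau,b')
\ge c\,\tau^{-\alpha-\beta}.$$
Dividing by the upper bound for $v$, we get $u(T-\tau,\rho)\ge c\tau^{-\alpha}$.
Dividing by the upper bound for $u$, we get $v(T-\tau,\rho)\ge c\tau^{-\beta}$.
This proves Proposition~\ref{two}, and with it Theorems~\ref{thm1}
and~\ref{thm2}.\qed

\end{document}
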